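\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}{Problem}

\newcommand{\td}{\mathsf{td}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\SUB}{\mathrm{SUB}}
\newcommand{\AC}{\textsl{AC}^{\,0}}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\sq}[1]{\langle #1\rangle}

\begin{document}

\title{Leaf Counting and the Formula Complexity of Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formulas for the colored $G$-subgraph isomorphism problem that are monotone or have sub-logarithmic depth need size $n^{\tau(G)-o(1)}$, where $\tau$ is an invariant from Rossman's pathset framework. Kush and Rossman proved that $\tau(T_k)=\Omega(k)$ for the complete binary tree $T_k$ of height $k$. From this they deduced an $n^{\widetilde\Omega(\td(G)^{1/3})}$ lower bound for every pattern $G$, where $\td$ is tree-depth.

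We give a short proof of their theorem from the definition of $\tau$, with the slightly better bound $\tau(T_k)\ge (k+2)/27$. The proof is a single induction. Its potential function is the number of binary digits in the leaf count of a subgraph, plus twice the size of its boundary.
\end{abstract}

\section{Introduction}

An instance of the \textsc{colored $G$-subgraph isomorphism problem} $\SUB(G)$ is a graph on the vertex set $V(G)\times\{1,\dots,n\}$. The task is to decide whether one can select a vertex $(v,x_v)$ for each $v\in V(G)$ so that $(v,x_v)$ and $(w,x_w)$ are adjacent whenever $vw\in E(G)$. The pattern $G$ is fixed and $n$ grows.

We consider formulas with unbounded fan-in AND and OR gates and with NOT gates, and we count gates. It is folklore that $\SUB(G)$ has monotone constant-depth formulas of size $O(n^{\td(G)})$. Here the \emph{tree-depth} $\td(G)$ is the least number of levels in a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to an ancestor. For lower bounds, call a formula \emph{restricted} if it is monotone or has depth $o(\log n)$. Rossman reduced lower bounds for such formulas to a combinatorial invariant $\tau(G)$, defined in Section~\ref{sec:prelims}.

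\begin{thm}[Rossman \cite{ICM}]\label{thm:ICM}
Restricted formulas for $\SUB(G)$ have size at least $n^{\tau(G)-o(1)}$.
\end{thm}

The main result of Kush and Rossman \cite[Theorem 1.7]{KR} is that $\tau(T_k)=\Omega(k)$. Their argument gives $k/30-1/5$. This paper gives a simpler proof.

\begin{thm}[Main theorem]\label{thm:Tk}
$\tau(T_k)\ge (k+2)/27$ for all $k\ge1$.
\end{thm}

The proof, in Sections~\ref{sec:prelims} and~\ref{sec:Tk}, uses no outside results.

\subsection{Minors and general patterns}\label{sec:minors}

Binary trees were the missing case in the lower bound for general patterns. The other ingredients all predate \cite{KR}.
\begin{enumerate}[\quad(i)]
\item If $F$ is a minor of $G$, then $\SUB(F)$ is a monotone projection of $\SUB(G)$ \cite{LRR}.
\item If $G$ has tree-width at least $k\ge 2$, then $\tau(G)=\Omega(k/\log k)$ \cite{LRR,ICM} (see the end of Section~\ref{sec:obs}).
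\item The path $P_k$ of length $k$ has $\tau(P_k)=\Omega(\log k)$ \cite{R18}.
\item There is a constant $c$ such that every graph of tree-depth at least $ck^3$ has tree-width at least $k$, or has $P_{2^k}$ or $T_k$ as a minor (\cite{CNP}, improving \cite{KaR}).
\end{enumerate}
Let $\tau^*(G)$ be the maximum of $\tau(F)$ over the minors $F$ of $G$. As in \cite[Theorem 1.3]{KR}, we obtain the following.

\begin{thm}[Lower bound for general patterns]\label{thm:general}
Restricted formulas for $\SUB(G)$ have size at least $n^{\tau^*(G)-o(1)}$, and $\widetilde\Omega(\td(G)^{1/3})\le\tau^*(G)\le\td(G)$.
\end{thm}

\begin{proof}
The size bound follows from (i) and Theorem~\ref{thm:ICM}. Comparing it with the folklore upper bound gives $\tau^*(G)\le\td(G)$. Now apply (iv) with $k=\lfloor(\td(G)/c)^{1/3}\rfloor$. In its three outcomes, $\tau^*(G)=\Omega(k/\log k)$ follows from (ii), (iii) and Theorem~\ref{thm:Tk} respectively.
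\end{proof}

Kush and Rossman write $\tau$ for the invariant in this theorem and treat it as minor-monotone. With their definition of pathsets, the maximum over minors is needed (Appendix~\ref{sec:fan}). This does not affect the $n^{\widetilde\Omega(\td(G)^{1/3})}$ bound, or the homomorphism preservation theorem that follows from it by \cite{HPT}.

\subsection{Related work}\label{sec:related}

The only earlier proof of $\tau(T_k)=\Omega(k)$ that we know of is in \cite{KR}, and ours builds on it. We take from it the random-walk weighting and the idea of adding a boundary term to a measure of size. We also take its plan for finding two disjoint pieces: choose a sub-join-tree of intermediate size, then a complete subtree that it misses, then a minimal sub-join-tree connecting the root of that subtree to a leaf. Lemma~\ref{la:path} adapts the first step in the proof of \cite[Lemma 3.14]{KR}. The pathset framework, its basic properties (Lemma~\ref{la:chi}) and the geometric mean that ends our induction are due to Rossman \cite{R15,R18,ICM}. Conditional densities are also used in \cite{R24}.

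Three changes make the proof short.
\begin{itemize}
\item \emph{Size is measured by leaves.} In \cite{KR} the size of a graph is the height of its largest complete subtree. This can collapse from a join-tree to both of its children, so the proof converts between heights and edge counts using four auxiliary estimates (3.10--3.13 there). A leaf count at worst halves in the heavier child. Moreover, a component that does not reach the leaves counts for nothing, so it needs no analysis. One pigeonhole step replaces the four estimates.
\item \emph{The main lemma has no cases.} Lemma 3.14 of \cite{KR} splits into four cases and has three outcomes, each followed by its own calculation. Lemma~\ref{la:path} eliminates the boundary size of the minimal sub-join-tree from the calculation, so we never have to ask whether it is large.
\item \emph{The induction is on pathset complexity itself.} We do not need the recursively defined function $\Phi_\theta$, the complexity of restricted relations, or the transfer from an infinite tree with a different weighting.
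\end{itemize}

\section{Preliminaries}\label{sec:prelims}

The definitions below are those of \cite{KR}, up to notation. We write $[n]=\{1,\dots,n\}$.

\subsection{Graphs}

Graphs are finite and simple and have no isolated vertices, so a subgraph is determined by its edges. Unions, intersections and differences of subgraphs refer to edge sets. Fix a pattern $G$. For $F\subseteq G$ and $S\subseteq V(G)$, let $F\ominus S$ be the union of those components of $F$ that contain no vertex of $S$.

A \emph{boundary vertex} of $F$ is a vertex of $F$ incident with an edge of $G$ outside $F$. Their number is denoted by $\partial(F)$. Walking along the edges of a connected graph gives the following.

\begin{obs}\label{obs:conn}
If a connected graph $H\subseteq G$ contains a vertex of $F$ but no boundary vertex of $F$, then $H\subseteq F$. In particular, if $G$ is connected and $\emptyset\ne F\ne G$, then $\partial(F)\ge1$.
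\end{obs}

\subsection{Threshold weightings}

\begin{df}
Given $\theta:E(G)\to[0,2]$, put $\Delta(F)=|V(F)|-\sum_{e\in E(F)}\theta(e)$. We call $\theta$ a \emph{threshold weighting} if $\Delta(G)=0$ and $\Delta(F)\ge0$ for all $F\subseteq G$.
\end{df}

\begin{ex}[The random-walk weighting]\label{ex:theta}
On $T_k$, let $\theta(vw)=1/\deg(v)+1/\deg(w)$. Since all degrees are at most $3$,
\begin{equation}\label{eq:Delta}
\Delta(F)=\sum_{v\in V(F)}\Big(1-\frac{\deg_F(v)}{\deg(v)}\Big)\ge\frac{\partial(F)}3 .
\end{equation}
The sum vanishes for $F=T_k$, so $\theta$ is a threshold weighting.
\end{ex}

\subsection{Join-trees, pathsets and the parameter $\tau(G)$}

\begin{df}[Join-trees]
A \emph{join-tree} $A$ over $G$ is either \emph{atomic}, meaning a single node labeled by an edge of $G$ or by $\bot$, or a pair $\sq{B,C}$ of join-trees, called its \emph{children}. Its \emph{graph} $G_A$ consists of the edges that occur as labels, and $V(A)=V(G_A)$. A \emph{sub-join-tree} $D\preceq A$ is the join-tree rooted at a node of $A$. We write $D\prec A$ if this node is not the root.
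\end{df}

Fix a threshold weighting $\theta$ and an integer $n\ge1$. A \emph{relation} is a set $\A\subseteq[n]^{V(G)}$. A relation on fewer coordinates is identified with its preimage in $[n]^{V(G)}$, so the join of two relations is their intersection. For $S\subseteq V(G)$ and uniformly random $x\in[n]^{V(G)}$, let
\[
\mu(\A)=\Pr[\,x\in\A\,],\qquad \mu(\A\mid S)=\max_{y\in[n]^S}\Pr[\,x\in\A\mid x_S=y\,].
\]
The quantity $\mu(\A\mid S)$ is monotone and subadditive in $\A$. By averaging, it is also nondecreasing in $S$.

\begin{df}[Pathsets]
For $F\subseteq G$, an \emph{$F$-pathset} is a relation $\A$ that depends only on the coordinates in $V(F)$ and satisfies $\mu(\A\mid S)\le n^{-\Delta(F\ominus S)}$ for all $S\subseteq V(G)$.
\end{df}

\begin{df}[Pathset complexity]
Let $\A$ be a relation. If $A$ is atomic, $\chi_A(\A)$ is the least number of $G_A$-pathsets that cover $\A$. If $A=\sq{B,C}$, then
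\[
\chi_A(\A)=\min\sum_i\max\{\chi_B(\B_i),\,\chi_C(\CC_i)\}.
\]
The minimum is over finite families of triples $(\A_i,\B_i,\CC_i)$ of $G_A$-, $G_B$- and $G_C$-pathsets such that $\A_i\subseteq\B_i\cap\CC_i$ and $\A\subseteq\bigcup_i\A_i$.
\end{df}

Such covers always exist, because prescribing all the coordinates in $V(F)$ defines an $F$-pathset.

\begin{df}[The parameter $\tau(G)$]\label{df:tau}
$\tau(G)$ is the supremum of the numbers $t$ for which some threshold weighting gives
\[
\chi_A(\A)\ge n^t\cdot\mu(\A)
\]
for all $n$, all join-trees $A$ with graph $G$, and all relations $\A$.\footnote{The wording of \cite[Definition 5.11]{KR} has ``minimum'' and ``every threshold weighting''. We state the meaning used throughout that paper (see its Section 2.2 and Theorem 2.13): the best exponent under the best weighting.}
\end{df}

\subsection{Observations about $\chi_A$}\label{sec:obs}

\begin{la}\label{la:chi}
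Let $D\preceq A$ be join-trees and let $\A$ be a relation.
\begin{enumerate}[\normalfont\quad(a)]
\item $\A$ is covered by $G_A$-pathsets $\A_i$ with $\sum_i\chi_A(\A_i)\le\chi_A(\A)$.
\item $\chi_D(\A)\le\chi_A(\A)$. In particular, $\chi_A(\A)\ge1$ if $\A\ne\emptyset$.
\item Let $\A^D$ be the set of tuples that agree on $V(D)$ with a member of $\A$. Then $\chi_D(\A^D)=\chi_D(\A)$, and for every $S\subseteq V(G)$,
\[
\mu(\A\mid S)\le\mu(\A^D\mid S)\cdot\mu(\A\mid S\cup V(D)).
\]
\end{enumerate}
\end{la}

\begin{proof}
(a) Take the sets $\A_i$ of an optimal family. The $i$th member of the family is by itself an admissible family for $\A_i$.

(b) It is enough to treat $A=\sq{B,C}$ and $D=B$. The function $\chi_B$ is monotone and subadditive, since covers can be concatenated. An optimal family for $\chi_A(\A)$ has $\A\subseteq\bigcup_i\B_i$, so $\chi_B(\A)\le\sum_i\chi_B(\B_i)\le\chi_A(\A)$. For the second claim, take $D$ atomic.

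(c) A union of $G_D$-pathsets depends only on the coordinates in $V(D)$, so it contains $\A$ exactly when it contains $\A^D$. For the inequality, fix $x_S$ and first draw the coordinates in $V(D)\setminus S$. They decide whether $x\in\A^D$, which is necessary for $x\in\A$. Then draw the remaining coordinates.
\end{proof}

Parts (a) and (b) give $\chi_A(\A)\ge\chi_D(\A)\ge n^{\Delta(G_D)}\mu(\A)$. This explains item (ii) of Section~\ref{sec:minors}: by \cite{LRR}, a graph $G$ of tree-width at least $k$ has a threshold weighting under which every join-tree with graph $G$ has a sub-join-tree $D$ with $\Delta(G_D)=\Omega(k/\log k)$.

\section{Lower bound $\tau(T_k)=\Omega(k)$}\label{sec:Tk}

In this section the pattern is $T=T_k$, with the weighting of Example~\ref{ex:theta}. The word \emph{leaf} always means one of the $2^k$ leaves of $T$. For a vertex $z$ of height $j\ge1$, let $T(z)$ be the subtree formed by $z$ and its descendants. It contains $2^j$ leaves.

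\begin{df}[The potential function $\rho$]
For $F\subseteq T$, let $\beta(F)$ be the least integer $i\ge0$ such that $F$ contains fewer than $2^i$ leaves, and let
\[
\rho(F)=\beta(F)+2\,\partial(F).
\]
For a join-tree $A$, we write $\beta(A)$, $\partial(A)$, $\rho(A)$ for the values at $G_A$.
\end{df}

\begin{obs}\label{obs:beta}
$\beta(F_1\cup F_2)\le\max\{\beta(F_1),\beta(F_2)\}+1$. Hence, for every integer $i$ with $1\le i\le\beta(A)$, some $D\preceq A$ has $\beta(D)=i$.
\end{obs}

For the second claim, take a minimal $D\preceq A$ with $\beta(D)\ge i$, and note that atomic join-trees have $\beta\le1$.

The statement that we prove by induction is the following.

\begin{thm}\label{thm:ind}
For every join-tree $A$ with $G_A\ne T$, every $S\subseteq V(T)$ and every relation $\A$,
\[
\mu(\A\mid S)\le n^{-\rho(G_A\ominus S)/27}\cdot\chi_A(\A).
\]
\end{thm}

This implies Theorem~\ref{thm:Tk}. A join-tree $A$ with graph $T$ has $\beta(A)=k+1$, so some $D\preceq A$ has $\beta(D)=k$. Then $\emptyset\ne G_D\ne T$, and so $\rho(D)\ge k+2$. Lemma~\ref{la:chi}(b) and Theorem~\ref{thm:ind} with $S=\emptyset$ give
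\[
\chi_A(\A)\ge\chi_D(\A)\ge n^{(k+2)/27}\cdot\mu(\A).
\]

We need two lemmas. The first says that a graph of small potential cannot reach from $z$ down to a leaf without containing many leaves below $z$.

\begin{la}\label{la:path}
Let $z$ have height $j\ge1$. If $F\subseteq T$ contains a path from $z$ to a leaf in $T(z)$, then
\[
\beta(F\cap T(z))+\rho(F)\ge 2j+2 .
\]
\end{la}

\begin{proof}
Let $b=\partial(F)$. The left side is at least $2\beta(F\cap T(z))+2b$, so it suffices to show $\beta(F\cap T(z))\ge j-b+1$. We may assume $b\le j$. Deleting the edges of the path splits $T(z)$ into the final leaf of the path and $j$ vertex-disjoint trees, which contain $1,2,4,\dots,2^{j-1}$ leaves. Each of these trees meets the path, so by Observation~\ref{obs:conn} at least $j-b$ of them lie in $F$. Thus $F\cap T(z)$ contains at least $1+\sum_{0\le i<j-b}2^i=2^{j-b}$ leaves.
\end{proof}

The main lemma finds two vertex-disjoint graphs whose potentials are close to that of $A$.

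\begin{la}\label{la:main}
Let $A$ be a join-tree with $G_A\ne T$. Suppose that $\rho(A)>9\,\partial(A)$ and that $\rho(D)<\rho(A)$ for all $D\prec A$. Then there are $C,D\prec A$ such that
\[
\rho(D)+\rho(G_C\ominus V(D))\ge2\rho(A)-9\,\partial(A).
\]
\end{la}

\begin{proof}
Let $m=\beta(A)$, $a=\partial(A)$ and $j=m-a-2$. Since $\rho(A)>0$, the graph $G_A$ is nonempty, so $a\ge1$. The hypothesis $m+2a>9a$ gives $m\ge7a+1$. As $m\le k+1$, we have $2\le j\le k$.

\medskip\noindent\textbf{Choosing $D$.}
By Observation~\ref{obs:beta}, some $D\prec A$ has $\beta(D)=m-2$. From $\rho(D)<\rho(A)$ we get $\partial(D)\le a$. From $\partial(D)\ge1$ we get
\begin{equation}\label{eq:D}
\rho(D)\ge m .
\end{equation}

\noindent\textbf{Choosing a subtree $T(z)\subseteq G_A$ that avoids $V(D)$.}
More than $2^{m-1}-2^{m-2}=2^{m-2}$ leaves lie in $V(A)\setminus V(D)$. The subtrees $T(z)$ of height $j$ are vertex-disjoint and cover the leaves. At most $2a$ of them contain a boundary vertex of $G_A$ or $G_D$, and these account for at most $2a\cdot2^j\le2^{a+j}=2^{m-2}$ leaves. So some $T(z)$ of height $j$ contains a leaf in $V(A)\setminus V(D)$ and no such boundary vertex. By Observation~\ref{obs:conn}, it lies in $G_A$ and contains no vertex of $G_D$.

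\medskip\noindent\textbf{Choosing $C$.}
Let $B\preceq A$ be minimal such that $G_B$ contains a path from $z$ to a leaf in $T(z)$. Since $\rho(B)\le\rho(A)$, Lemma~\ref{la:path} gives
\[
\beta(G_B\cap T(z))\ge 2j+2-(m+2a)=m-4a-2 .
\]
As $j\ge2$, the join-tree $B$ is not atomic. By Observation~\ref{obs:beta} it has a child $C$ with $\beta(G_C\cap T(z))\ge m-4a-3\ge1$.

By the minimality of $B$, a component of $G_C$ that contains a leaf in $T(z)$ does not contain $z$. It therefore lies inside $T(z)$ and avoids $V(D)$. Hence $\beta(G_C\ominus V(D))\ge m-4a-3$. The graph $G_C\ominus V(D)$ is thus neither empty nor $T$, so it has a boundary vertex, and
\begin{equation}\label{eq:C}
\rho(G_C\ominus V(D))\ge m-4a-1 .
\end{equation}
The right sides of (\ref{eq:D}) and (\ref{eq:C}) add up to $2\rho(A)-8a-1\ge2\rho(A)-9a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ind}}

We use induction on the number of nodes of $A$, for all $S$ and $\A$ at once. By Lemma~\ref{la:chi}(a) and the subadditivity of $\mu(\,\cdot\mid S)$, we may assume that $\A$ is a nonempty $G_A$-pathset.

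Let $F=G_A\ominus S$. Enlarging $S$ to $V(T)\setminus V(F)$ does not change $F$ and does not decrease $\mu(\A\mid S)$, so we may assume $S=V(T)\setminus V(F)$. For $D\preceq A$, every component of $G_D$ now lies in $F$ or has all its vertices in $S$. So if $D'$ denotes $D$ with every label outside $E(F)$ changed to $\bot$, then
\begin{equation}\label{eq:prime}
G_{D'}=G_D\ominus S\qquad\text{and}\qquad S\cup V(D')=S\cup V(D).
\end{equation}
Since $\A$ is a pathset, (\ref{eq:Delta}) gives
\begin{equation}\label{eq:small}
\mu(\A\mid S)\le n^{-\partial(F)/3}.
\end{equation}

If $\rho(F)\le9\,\partial(F)$, the theorem follows from (\ref{eq:small}) and $\chi_A(\A)\ge1$. This includes atomic $A$, where $\beta(F)\le\partial(F)$. If $\rho(G_D\ominus S)\ge\rho(F)$ for some $D\prec A$, the theorem follows from the induction hypothesis for $D$ and Lemma~\ref{la:chi}(b).

Otherwise Lemma~\ref{la:main} applies to the join-tree $A'$, whose graph is $F$. In view of (\ref{eq:prime}), it provides $C,D\prec A$ with
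\[
\rho(G_D\ominus S)+\rho\big(G_C\ominus(S\cup V(D))\big)\ge2\rho(F)-9\,\partial(F).
\]
Therefore
\begin{align*}
\mu(\A\mid S)
&\le\mu(\A^D\mid S)\cdot\mu(\A\mid S\cup V(D))
&&\text{(Lemma \ref{la:chi}(c))}\\
&\le n^{-\rho(G_D\ominus S)/27}\,\chi_D(\A^D)\cdot n^{-\rho(G_C\ominus(S\cup V(D)))/27}\,\chi_C(\A)
&&\text{(induction for $D$ and $C$)}\\
&\le n^{-2\rho(F)/27+\partial(F)/3}\cdot\chi_A(\A)^2
&&\text{(Lemma \ref{la:chi}(b),(c)).}
\end{align*}
Multiplying this by (\ref{eq:small}) and taking square roots gives $\mu(\A\mid S)\le n^{-\rho(F)/27}\cdot\chi_A(\A)$.\qed

\section{Open problems}

Kush and Rossman ask for lower bounds that are linear in tree-depth, in particular for trees. The following special case would already improve Theorem~\ref{thm:general}.

\begin{problem}
Is $\tau(H)=\Omega(\td(H))$ for all trees $H$ of maximum degree at most $3$?
\end{problem}

By \cite{CNP}, every graph $G$ contains such a tree of tree-depth $\Omega(\td(G)/(\tw(G)+1))$, where $\tw$ is tree-width. A positive answer would therefore raise the exponent $1/3$ to $1/2$. Our proof does not extend as it stands, because Lemma~\ref{la:path} relies on the branches along a path growing geometrically.

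\appendix

\section{Appendix: Why Theorem \ref{thm:general} takes a maximum over minors}\label{sec:fan}

This example is not used in any proof above. Let $G$ consist of a path $v_0\cdots v_k$, where $k\ge2$, and a vertex $u$ adjacent to every $v_i$. Then $G$ contains $P_k$, and $\td(G)\ge\log_2k$. We show that $\tau(G)\le6$. So the invariant of Definition~\ref{df:tau} is not minor-monotone, and it can stay bounded while tree-depth grows.

Fix any threshold weighting. Every $F\subseteq G$ has $\Delta(F)+\Delta(G\setminus F)=\Delta(G)+\partial(F)=\partial(F)$, so $\Delta(F)\le\partial(F)$. Let $R_i$ be the triangle $uv_{i-1}v_i$. For $2\le i\le k$, put $F_i=R_1\cup\dots\cup R_i$ and $H_i=R_1\cup R_2\cup R_i$. Each of these graphs is connected, contains $u,v_0,v_1,v_2$, and has at most four boundary vertices. Let $\ZZ$ be the relation stating that the coordinates $u,v_0,v_1,v_2$ all equal $1$. It has density $n^{-4}$, so it is a pathset for every $F_i$ and every $H_i$.

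Let $B_i$ be any join-tree with graph $H_i$. By induction on $B$, a relation that prescribes all the coordinates in $V(B)$ has $\chi_B=1$. Since $|V(H_i)|\le6$, it follows that $\chi_{B_i}(\ZZ)\le n^2$. Now let $A_2=B_2$ and $A_i=\sq{A_{i-1},B_i}$, so that $A_i$ has graph $F_i$. Using the single triple $(\ZZ,\ZZ,\ZZ)$ at each step gives $\chi_{A_k}(\ZZ)\le n^2=n^6\mu(\ZZ)$. As $F_k=G$, we conclude that $\tau(G)\le6$.

\begin{thebibliography}{9}

\bibitem{CNP}
W.~Czerwi\'nski, W.~Nadara and M.~Pilipczuk.
Improved bounds for the excluded-minor approximation of treedepth.
In \emph{Proc.\ ESA}, 2019. arXiv:1904.13077.

\bibitem{KaR}
K.~Kawarabayashi and B.~Rossman.
A polynomial excluded-minor approximation of treedepth.
\emph{J.\ Eur.\ Math.\ Soc.}, 24:1449--1470, 2022. Preliminary version in SODA 2018.

\bibitem{KR}
D.~Kush and B.~Rossman.
Tree-depth and the formula complexity of subgraph isomorphism.
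\emph{SIAM J.\ Comput.}, 52(1):273--325, 2023.
All numbering and comparisons here refer to the preprint arXiv:2004.13302 (April 2020).

\bibitem{LRR}
Y.~Li, A.~Razborov and B.~Rossman.
On the $\AC$ complexity of subgraph isomorphism.
\emph{SIAM J.\ Comput.}, 46(3):936--971, 2017.

\bibitem{R15}
B.~Rossman.
Correlation bounds against monotone $\textsl{NC}^{\,1}$.
In \emph{Proc.\ CCC}, 2015.

\bibitem{HPT}
B.~Rossman.
An improved homomorphism preservation theorem from lower bounds in circuit complexity.
In \emph{Proc.\ ITCS}, 2017. arXiv:1612.08192.

\bibitem{R18}
B.~Rossman.
Formulas versus circuits for small distance connectivity.
\emph{SIAM J.\ Comput.}, 47(5), 2018. arXiv:1312.0355.

\bibitem{ICM}
B.~Rossman.
Lower bounds for subgraph isomorphism.
In \emph{Proc.\ International Congress of Mathematicians}, 2018.

\bibitem{R24}
B.~Rossman.
Formula size-depth tradeoffs for iterated sub-permutation matrix multiplication.
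arXiv:2406.16015, 2024.

\end{thebibliography}

\end{document}
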